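\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[Minkowski measurability via an energy estimate]{Minkowski measurability of infinite conformal graph directed systems via an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

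\begin{abstract}
We give a short real-variable proof of the theorem of Kesseb\"ohmer and Kombrink on the parallel volume of limit sets of infinite conformal graph directed systems, in both the non-lattice and the lattice case. The complex Ruelle--Perron--Frobenius theory behind the original proof is replaced by one integral identity, which is applied first to the square of the renewal function and then to the function itself. From thermodynamic formalism we need only the existence and uniqueness of Gibbs states. Three inaccuracies in the original statement are corrected, and examples show that the corrections are necessary.
\end{abstract}
\subjclass[2020]{28A75, 28A80, 37D35, 60K05}
\keywords{Minkowski content, infinite conformal graph directed system, renewal theorem, Gibbs state}

\maketitle

\section{Introduction}

Apollonian gaskets, sets of restricted continued fractions and many Kleinian limit sets are generated by conformal graph directed systems (cGDS) with infinitely many contractions. Such a set $F\subset\R^d$, of dimension $D$, is Minkowski measurable if the volume of its $\eps$-neighbourhood is asymptotic to a positive multiple of $\eps^{d-D}$. The constant can separate sets which the dimension cannot.

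For non-lattice self-similar sets this asymptotic follows from the classical renewal theorem \cite{Fal,Gat}. For non-linear maps the increments of the renewal process are dependent. Finite systems have been treated by means of Lalley's renewal theory in symbolic dynamics \cite{Lal} and its extensions \cite{KK15,Kom}, and, in an averaged sense, by ergodic theory \cite{Bohl}. The infinite case is the main theorem of Kesseb\"ohmer and Kombrink \cite[Thm.~3.5]{KK}. Their proof rests on the renewal theorem of the companion paper \cite{KKr}. That theorem in turn needs the spectral gap of the real transfer operator, a spectral analysis of its complex perturbations, analytic properties of their resolvents, and the inversion of a transform. The related counting theorems of Pollicott and Urba\'nski \cite{PU} combine complex transfer operators with a Tauberian theorem.

Here we prove the theorem of \cite{KK} with none of these tools. The normalised renewal function $U$ solves $U=f+\KK U$ for a Markov operator $\KK$, and integrating $\varphi-\KK\varphi$ over a half-line leaves only a boundary term, see \eqref{eq:flux}. For $\varphi=U^2$ this term is non-negative, which shows at once that the increments of $U$ are square integrable. Every limit of translates of $U$ therefore has vanishing increments, and so is constant or periodic. The same identity, applied to $U$ times a periodic function, then determines the limit. The lattice and non-lattice cases are handled together throughout. The only substantial result that we quote is the existence and uniqueness of Gibbs states (Thm.~\ref{thm:gibbs}), which is already needed to state the theorem.

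Several ingredients are borrowed. The decomposition into the sets $\phi_w\Gamma$ and the approximation by words of length $m$ come from \cite{KK,Kom}; see \cite{Win} for self-similar sets. Passing to limits of translates, and finding the constant by integrating the renewal equation, is Feller's method \cite[Ch.~XI]{Fel}, which Kesten \cite{Kes} extended to Markov chains. Both rely on a Choquet--Deny lemma, for which our energy estimate is a substitute. Squared increments appear in the proofs of the Choquet--Deny theorem in \cite{Rau,SZ}. Lem.~\ref{lem:inv} is a form of the familiar description of eigenfunctions of suspension flows \cite[Ch.~6]{PP}, and \eqref{eq:kneser} is due to Kneser \cite{Kne}. What we have not found elsewhere is the use of \eqref{eq:flux} for $U^2$, and the resulting proof.

We keep the hypotheses of \cite{KK}. The conclusion printed there is false in three details, and we prove it in corrected form; see Rem.~\ref{rem:compare}.

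Sec.~\ref{sec:defns} fixes the notation and Sec.~\ref{sec:main} states the theorem. The examples in Sec.~\ref{sec:ex} justify the corrections. Sec.~\ref{sec:prelim} introduces the Gibbs states and formulates the renewal theorem, which is proved, together with the main result, in Sec.~\ref{sec:proofs}.

\section{Basic definitions}\label{sec:defns}

\subsection{Conformal graph directed systems}

Consider a directed multigraph with finitely many vertices $v\in V$, none of them isolated, and countably many edges $e\in E$. The edge $e$ leads from $\iota(e)$ to $\tau(e)$. We write $E^n$ for the paths of length $n$, also called words, $E^*$ for all finite words including the empty word $\varnothing$, and $E^\infty$ for the infinite paths, with the product topology and the shift $\sigma$. A non-empty word $w$ has initial vertex $\iota(w)$, terminal vertex $\tau(w)$ and cylinder $[w]\subset E^\infty$; we put $[\varnothing]\defeq E^\infty$. The \emph{period} $p$ of the graph is the greatest common divisor of the lengths of its closed paths.

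A \emph{cGDS} $\Phi$ consists of non-empty compact connected sets $X_v\subset\R^d$, each the closure of its interior, and of maps $\phi_e\colon X_{\tau(e)}\to X_{\iota(e)}$ with a common Lipschitz constant $r<1$, such that the following hold.
\begin{enumerate}[label=(cGDS-\arabic*),leftmargin=*]
\item The sets $\phi_e(\operatorname{int}X_{\tau(e)})$, $e\in E$, are pairwise disjoint.
\item There are bounded open sets $W_v\supset X_v$ and constants $C,\alpha>0$ such that each $\phi_e$ extends to a conformal diffeomorphism of $W_{\tau(e)}$ onto its image, with
\begin{equation}\label{eq:holder}
\bigl\lvert\ln\lvert\phi_e'(y)\rvert-\ln\lvert\phi_e'(z)\rvert\bigr\rvert\le C\lvert y-z\rvert^\alpha,\qquad y,z\in W_{\tau(e)}.
\end{equation}
\end{enumerate}
For $d\ge2$, \eqref{eq:holder} is automatic after shrinking $W_v$, by the theorems of Koebe and Liouville. For $d=1$ it belongs to the standard definition \cite[Ch.~4]{MU}, and it enters \cite{KK} through H\"older continuity and bounded distortion. The cone condition of \cite{KK,MU} will not be needed.

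For $w=(w_1,\dots,w_n)$ set $\phi_w\defeq\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $r_w\defeq\sup_{X_{\tau(w)}}\lvert\phi_w'\rvert\le r^n$. The \emph{code map} $\pi$ sends $x\in E^\infty$ to the single point of $\bigcap_n\phi_{x_1\cdots x_n}X_{\tau(x_n)}$. The \emph{limit set} is $F\defeq\pi(E^\infty)$, and its part at the vertex $v$ is $F^v\defeq\pi\{x\mid\iota(x_1)=v\}$.

\subsection{Pressure, lattice functions and Minkowski content}

The \emph{geometric potential} is $\xi(x)\defeq-\ln\lvert\phi_{x_1}'(\pi\sigma x)\rvert\ge-\ln r$. With $S_n\xi\defeq\sum_{j<n}\xi\circ\sigma^j$ we have $S_n\xi(wx)=-\ln\lvert\phi_w'(\pi x)\rvert$ for $w\in E^n$. Put
\[
P(-s\xi)\defeq\lim_{n\to\infty}\frac1n\ln\sum_{w\in E^n}r_w^s,\qquad D\defeq\inf\{s>0\mid P(-s\xi)\le0\}.
\]
By Bowen's formula $D$ is the Hausdorff dimension of $F$ \cite{MU}. The system is \emph{strongly regular} if $\sum_er_e^s<\infty$ for some $s<D$. The pressure is then finite and continuous near $D$, so that $P(-D\xi)=0$.

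A continuous $\rho\colon E^\infty\to(0,\infty)$ is \emph{lattice} if $\rho-\psi+\psi\circ\sigma$ takes values in $a\Z$ for some $a>0$ and some continuous $\psi\colon E^\infty\to\R$. Any such $a$ divides the sum of $\rho$ over each periodic orbit, so there is a largest one. We always take this $a$, fix a corresponding $\psi$ and set $G\defeq a\Z$. If $\rho$ is \emph{non-lattice}, we set $G\defeq\R$ and $\psi\defeq0$. In both cases
\begin{equation}\label{eq:cohom}
S_n\rho(y)\in\psi(y)-\psi(\sigma^ny)+G .
\end{equation}
The \emph{periodisation} of $k\colon\R\to\R$ is
\[
k^G(s)\defeq\int_\R k(t)\dd t\quad\text{if }G=\R,\qquad
k^G(s)\defeq a\sum_{\ell\in\Z}k(s+a\ell)\quad\text{if }G=a\Z .
\]

Finally, $\lambda_d$ is Lebesgue measure and $A_\eps\defeq\{z\in\R^d\mid\dist(z,A)\le\eps\}$. The \emph{local Minkowski content} of $F$ in a Borel set $B$ is $\lim_{\eps\to0}\eps^{D-d}\lambda_d(F_\eps\cap B)$, if this limit exists.

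\section{Main results}\label{sec:main}

Fix a \emph{feasible open set} $O=\bigcup_vO_v$. This means that the $O_v\subset X_v$ are open and that $\phi_eO_{\tau(e)}\subset O_{\iota(e)}$. Let
\[
\Gamma_v\defeq O_v\setminus\bigcup_{e:\iota(e)=v}\phi_eO_{\tau(e)},\qquad\Gamma\defeq\bigcup_v\Gamma_v .
\]
We abbreviate $\phi_wO\defeq\phi_wO_{\tau(w)}$ and $\phi_\varnothing O\defeq O$, and likewise for $\Gamma$ and $X$. The hypotheses are those of \cite{KK}.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\lambda_d(\Gamma)>0$, and the \emph{projection condition} holds:
\begin{equation}\label{eq:proj}
\dist(z,F)=\dist(z,\phi_eF^{\tau(e)})\qquad\text{for }e\in E,\ z\in\phi_eO .
\end{equation}
\item\label{B} The incidence matrix is finitely irreducible; that is, the graph is strongly connected.
\item\label{C} $\Phi$ is strongly regular.
\item\label{D} For some $c,\gamma>0$ we have $\lambda_d(F_\eps\cap\Gamma)\le c\,\eps^{d-D+\gamma}$ for $0<\eps\le1$.
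\end{enumerate}

\begin{rem}
Condition \eqref{eq:proj} is the consequence \cite[(3.1)]{KK} of the projection condition stated there. In that paper $F\cap X_v$ takes the place of $F^v$. The two sets agree if the $X_v$ are disjoint. We use only that $\emptyset\ne F^v\subset F\cap X_v$ and $\phi_eF^{\tau(e)}\subset F^{\iota(e)}$. Hence $F\cap X_v$ serves equally well whenever $\phi_e(F\cap X_{\tau(e)})\subset F$, as is tacitly assumed in \cite{KK}.
\end{rem}

Let $\nu$ be the eigenmeasure and $\mu$ the $\sigma$-invariant Gibbs state of $-D\xi$ (Sec.~\ref{sec:thermo}). Thus $\nu\circ\pi^{-1}$ is the $D$-conformal measure. For every non-empty word $w$ choose an arbitrary point $x_w\in[w]$ and put
\[
M_w(t)\defeq\ee^{t(d-D)}\lambda_d(F_{\ee^{-t}}\cap\phi_w\Gamma).
\]
We write $\Lim_mc_m\defeq\lim_m(c_m+\dots+c_{m+p-1})/p$. This is the ordinary limit if $p=1$, and it agrees with the ordinary limit whenever the latter exists.

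\begin{thm}\label{thm:main}
Assume \ref{A}--\ref{D}. Then $D<d$, and for every Borel set $B\subset\R^d$ with $\nu(\pi^{-1}\partial B)=0$ the following hold as $t\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\xi$ is non-lattice, then
\[
\ee^{t(d-D)}\lambda_d(F_{\ee^{-t}}\cap O\cap B)\longrightarrow H\cdot\nu(\pi^{-1}B),
\]
where
\[
H\defeq\frac1{\int\xi\dd\mu}\Lim_{m\to\infty}\sum_{u\in E^m}\int_{-\infty}^\infty M_u(T)\dd T\in(0,\infty).
\]
\item If $\xi$ is lattice, then
\[
\ee^{t(d-D)}\lambda_d(F_{\ee^{-t}}\cap O\cap B)=\int_{\pi^{-1}B}H(t-\psi(y))\dd\nu(y)+o(1),
\]
where
\[
H(s)\defeq\frac a{\int\xi\dd\mu}\Lim_{m\to\infty}\sum_{u\in E^m}\sum_{\ell\in\Z}M_u(s+\psi(x_u)+a\ell).
\]
This limit is uniform in $s$, and $H$ is continuous, positive and $a$-periodic.
\end{enumerate}
Both assertions also hold, for every $\kappa\in E^*$, with $\phi_\kappa O$ in place of $O\cap B$ and $[\kappa]$ in place of $\pi^{-1}B$.
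\end{thm}

If $\nu(\pi^{-1}B)>0$, the two sides are thus asymptotic to each other. In the non-lattice case the portmanteau theorem gives the following.

\begin{cor}
Assume \ref{A}--\ref{D} and let $\xi$ be non-lattice. As $\eps\to0$, the measures $\eps^{D-d}\lambda_d(F_\eps\cap O\cap\cdot\,)$ converge weakly to $H$ times the $D$-conformal measure. If moreover $\lambda_d(F_\eps\setminus O)=o(\eps^{d-D})$, then $F$ is Minkowski measurable with content $H$.
\end{cor}

\begin{rem}\label{rem:compare}
Thm.~\ref{thm:main} differs from \cite[Thm.~3.5]{KK} in three places.
\begin{enumerate}[label=(\alph*)]
\item There $B$ is an arbitrary Borel subset of $O$. The proof in \cite{KK} treats a generating class consisting of the sets $\phi_\kappa O$ and of sets contributing zero, and the assertion does not extend to all Borel sets.
\item There the limit in $m$ is an ordinary one. It need not exist if $p>1$.
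\item Shift $\ell$ in (ii) so that the argument of $M_u$ becomes $a\ell$ plus $a$ times the fractional part of $(t+\psi(x_u)-\psi(y))/a$. The result is the lattice formula of \cite{KK}, except for a spurious factor $\ee^{(D-d)\psi(x_u)}$ which appears there.
\end{enumerate}
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Arbitrary Borel sets}
The maps $z\mapsto z/2$ and $z\mapsto(z+2)/3$ with $O=(0,1)$ form a non-lattice system satisfying \ref{A}--\ref{D}. The Borel set $B=O\cap F$ has full conformal measure, but $\lambda_1(F_\eps\cap B)=0$ for all $\eps$.

\subsection{A graph of period two}
Let $X_1=[0,1]$ and $X_2=[2,3]$, and let $O_v$ be their interiors. Map $X_2$ onto the two ends of $X_1$ by increasing similarities of ratio $1/4$, and $X_1$ onto the two ends of $X_2$ with ratio $1/16$. Then \ref{A}--\ref{D} hold and $D=1/3$. The set $\phi_u\Gamma$ is a gap of $F$, and $\int M_u$ is a fixed multiple of the $D$-th power of its length. Up to this multiple, $\sum_{u\in E^m}\int M_u$ alternates between
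\[
(1/2)^{1/3}+(7/8)^{1/3}=1.75\ldots\quad\text{and}\quad(1/4)^{1/3}+(7/4)^{1/3}=1.83\ldots
\]
The oscillation survives small changes of the four ratios, and a generic change makes the system non-lattice.

\subsection{The lattice formula}
Adding a constant $b$ to $\psi$ changes neither the volume nor the differences $\psi(x_u)-\psi(y)$. It multiplies the extra factor in Rem.~\ref{rem:compare}(c) by $\ee^{(D-d)b}$. So a formula containing this factor already fails for the middle third Cantor set.

\section{Preliminaries for the proofs}\label{sec:prelim}

From now on \ref{A}--\ref{D} are in force. The constants denoted by $C$, or implied by $\OO(\cdot)$ and $\asymp$, depend only on the data in these conditions. We put $\beta\defeq d-D$ and $\eta_m\defeq r^{\alpha m}$.

\subsection{Thermodynamic formalism}\label{sec:thermo}

Summing \eqref{eq:holder} along a word gives a geometric series, whence
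\begin{equation}\label{eq:bd}
\lvert\phi_w'(y)\rvert=\ee^{\OO(\lvert y-z\rvert^\alpha)}\lvert\phi_w'(z)\rvert,\qquad y,z\in X_{\tau(w)} .
\end{equation}
In particular $\lvert\phi_w'\rvert\asymp r_w$ on $X_{\tau(w)}$. If $x,x'\in E^\infty$ share their first $m\ge1$ letters, the same words $\om\in E^n$ may precede them, and
\begin{equation}\label{eq:bdS}
S_n\xi(\om x)-S_n\xi(\om x')=\OO(\eta_m).
\end{equation}
The transfer operator is $\LL g(x)\defeq\sum_{y:\sigma y=x}\ee^{-D\xi(y)}g(y)$. By \eqref{eq:bd} and \ref{C}, the potential $-D\xi$ is H\"older continuous and summable, with pressure zero. So the following classical result applies.

\begin{thm}[{\cite[Cor.~2.7.5]{MU}}]\label{thm:gibbs}
There is a unique Borel probability measure $\nu$ on $E^\infty$ with $\LL^*\nu=\nu$. It is a Gibbs state, that is, $\nu[w]\asymp r_w^D$ for all non-empty words $w$. There is a unique $\sigma$-invariant Gibbs state $\mu$.
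\end{thm}

Thus $\mu$ has full support, and \ref{C} yields $\int\xi\dd\mu\le C\sum_er_e^D\lvert\ln r_e\rvert<\infty$.

\begin{lem}\label{lem:h}
We have $\LL^n\one\asymp1$, and hence
\begin{equation}\label{eq:level}
\sum_{w\in E^n:\,\tau(w)=v}r_w^D\asymp1\qquad(n\ge1,\ v\in V).
\end{equation}
Moreover $\mu=h\nu$ for a uniformly continuous function $h\asymp1$ with $\LL h=h$.
\end{lem}

\begin{proof}
For $e\in E$ we have $\int_{[e]}\LL^n\one\dd\nu=\nu(\sigma^{-n}[e])\asymp\mu(\sigma^{-n}[e])=\mu[e]\asymp\nu[e]$. By \eqref{eq:bdS}, the functions $\LL^n\one$ are therefore $\asymp1$ and uniformly equicontinuous. Let $h$ be a pointwise limit of a subsequence of their Ces\`aro means. Dominated convergence gives $\LL h=h$ and $\int h\dd\nu=1$. So $h\nu$ is an invariant Gibbs state, and equals $\mu$.
\end{proof}

\subsection{A renewal theorem}

For $k\colon\R\to\R$ let $\lVert k\rVert_*\defeq\sum_{j\in\Z}\sup_{[j,j+1]}\lvert k\rvert$. Note that $\lvert k^G\rvert\le C\lVert k\rVert_*$. The next theorem is of the same type as those in \cite{Lal,Kom,KKr}. It is proved in Sec.~\ref{sec:proofs}.

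\begin{thm}\label{thm:renewal}
Let $\rho$ be $\xi$ or the constant $1$, with associated $G$ and $\psi$. For $\kappa\in E^*$ and $\lVert k\rVert_*<\infty$ put
\[
N(x,t)\defeq\sum_{n=0}^\infty\sum_{y:\sigma^ny=x}\one_{[\kappa]}(y)\,\ee^{-DS_n\xi(y)}k(t-S_n\rho(y)).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lvert N\rvert\le C\lVert k\rVert_*$.
\item If $k$ is continuous, then for each $x\in E^\infty$, as $t\to\infty$,
\[
N(x,t)=\frac{h(x)}{\int\rho\dd\mu}\int_{[\kappa]}k^G(t+\psi(x)-\psi(y))\dd\nu(y)+o(1).
\]
\end{enumerate}
\end{thm}

The case $\rho=1$ serves only to replace the usual appeal to a spectral gap.

\begin{cor}\label{cor:PF}
$\Lim_n\LL^n\one(x)=h(x)$ for all $x\in E^\infty$.
\end{cor}

\begin{proof}
Take $\rho=1$, $\kappa=\varnothing$ and $k(t)=\frac1p\sum_{j=0}^{p-1}\max\{0,1-\lvert t+j\rvert\}$. Then $N(x,n)=\frac1p\sum_{j=0}^{p-1}\LL^{n+j}\one(x)$. The number $a$ belonging to $\rho=1$ divides the length of every closed path, so $p/a$ is an integer. Since $\sum_\ell k(t+p\ell)=1/p$ for all $t$, we get $k^G=1$.
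\end{proof}

\section{Proofs}\label{sec:proofs}

We begin with the renewal theorem. Let $\rho$, $G$ and $\psi$ be as in its statement.

\begin{lem}\label{lem:inv}
Let $Z\colon E^\infty\times\R\to\R$ be bounded and continuous, with $Z(\sigma y,t)=Z(y,t-\rho(y))$ for all $y$ and $t$. Then $Z(y,t)=Q(t+\psi(y))$ for a continuous $G$-periodic function $Q$.
\end{lem}

\begin{proof}
Fix $z$ and $n\ge1$ with $\sigma^nz=z$, and put $b\defeq S_n\rho(z)>0$. By \ref{B} the iterated preimages of $z$ are dense, so continuous $\sigma$-invariant functions on $E^\infty$ are constant. The function $Z(z,\cdot)$ has period $b$, and $Z(y,\cdot)$ is a translate of it for each iterated preimage $y$. Hence all $Z(y,\cdot)$ have period $b$.

Let $\Theta$ be the set of $\theta\in\R$ for which
\begin{equation}\label{eq:eigen}
c\circ\sigma=\ee^{-\mathbf i\theta\rho}c
\end{equation}
has a continuous solution $c\not\equiv0$. For such a solution $\lvert c\rvert$ is constant, so $\Theta$ is a group. Following the orbit of $z$ shows that $\Theta\subset(2\pi/b)\Z$. For $\theta\ne0$ we may write $c=\lvert c\rvert\ee^{\mathbf i\theta\psi_1}$ with $\psi_1$ continuous, by partitioning $E^\infty$ into cylinders on which $c$ has a continuous logarithm. Then \eqref{eq:eigen} says that $\rho-\psi_1+\psi_1\circ\sigma\in(2\pi/\theta)\Z$. Consequently $\Theta=\{0\}$ if $\rho$ is non-lattice, and $\Theta=(2\pi/a)\Z$ otherwise, by the maximality of $a$.

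For $\theta\in(2\pi/b)\Z$, the Fourier coefficient $c(y)=\int_0^bZ(y,t)\ee^{-\mathbf i\theta t}\dd t$ solves \eqref{eq:eigen}, so it vanishes unless $\theta\in\Theta$. Thus each $Z(y,\cdot)$ is $G$-periodic. By \eqref{eq:cohom}, the continuous function $y\mapsto Z(y,t-\psi(y))$ is now $\sigma$-invariant, and hence equal to a constant $Q(t)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:renewal}]
Define
\[
\KK\varphi(x,t)\defeq\frac1{h(x)}\sum_{y:\sigma y=x}\ee^{-D\xi(y)}h(y)\,\varphi(y,t-\rho(y)),\qquad
f(y,t)\defeq\frac{\one_{[\kappa]}(y)k(t)}{h(y)} .
\]
Then $U\defeq N/h=\sum_{n\ge0}\KK^nf$ satisfies $U=f+\KK U$.

\emph{Step 1: Compactness.} As $\LL h=h$, the operator $\KK$ is the transition operator of a Markov chain on $E^\infty\times\R$. Its second coordinate drops by at least $\inf\rho>0$ in each step. So every path visits a strip $E^\infty\times[j,j+1]$ at most $1+1/\inf\rho$ times, which proves (i).

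By (i) and approximation in $\lVert\cdot\rVert_*$, it suffices to prove (ii) for $k$ of compact support. Then $U$ vanishes for all sufficiently negative $t$. Suppose that $x,x'$ share $m$ letters, where $m\ge1$ is at least the length of $\kappa$, and that $\lvert t-t'\rvert\le\eta_m$. By \eqref{eq:bdS} and the uniform continuity of $k$, the terms of $N(x,t)$ and $N(x',t')$ belonging to $\om\in E^n$ differ by at most
\[
\delta_m\,\ee^{-DS_n\xi(\om x)}\one_J(t-S_n\rho(\om x)).
\]
Here $J$ is a fixed compact interval, and $\delta_m\to0$ does not depend on $\om,x,x',t,t'$. Summing by means of (i), we see that $N$, and hence $U$, is uniformly continuous.

Let $t_j\in G$ tend to $\infty$. By the Arzel\`a--Ascoli theorem on the separable space $E^\infty\times\R$, a subsequence of $U(y,t_j+t)$ converges to a bounded continuous function $Z(y,t)$, pointwise in $y$ and locally uniformly in $t$. We have to identify $Z$.

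\emph{Step 2: The basic identity.} Since $\mu=h\nu$ and $\LL^*\nu=\nu$, bounded continuous functions $g$ and $\varphi$ satisfy
\begin{equation}\label{eq:dual}
\int g(x)\,\KK\varphi(x,t)\dd\mu(x)=\int g(\sigma y)\,\varphi(y,t-\rho(y))\dd\mu(y).
\end{equation}
If $\varphi$ vanishes for all sufficiently negative $t$, taking $g=1$ and integrating in $t$ gives
\begin{equation}\label{eq:flux}
\int_{-\infty}^T\int(\varphi-\KK\varphi)\dd\mu\dd t=\int\int_{T-\rho(y)}^T\varphi(y,t)\dd t\dd\mu(y).
\end{equation}

\emph{Step 3: The energy estimate.} By \eqref{eq:dual}, the invariance of $\mu$ and $\KK U=U-f$,
\begin{align*}
\mathcal E(t)&\defeq\int\bigl(U(\sigma y,t)-U(y,t-\rho(y))\bigr)^2\dd\mu(y)\\
&=\int\bigl(U^2-2U\,\KK U+\KK(U^2)\bigr)\dd\mu
=2\int Uf\dd\mu-\int\bigl(U^2-\KK(U^2)\bigr)\dd\mu .
\end{align*}
For $\varphi=U^2$ the right-hand side of \eqref{eq:flux} is non-negative. Therefore
\[
\int_\R\mathcal E(t)\dd t\le2\lVert U\rVert_\infty\int_\R\int\lvert f\rvert\dd\mu\dd t<\infty .
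\]
So the integral of $\mathcal E(t_j+\cdot\,)$ over any bounded interval tends to $0$. By Fatou's lemma, $Z(\sigma y,t)=Z(y,t-\rho(y))$ almost everywhere. This holds everywhere, because $Z$ is continuous and $\mu$ has full support. Lem.~\ref{lem:inv} yields $Z(y,t)=Q(t+\psi(y))$ with $Q$ continuous and $G$-periodic.

\emph{Step 4: The limit.} Let $R$ be continuous and $G$-periodic, and put $q(y,t)\defeq R(t+\psi(y))$. By \eqref{eq:cohom} we have $q(y,t-\rho(y))=q(\sigma y,t)$, so that $qU-\KK(qU)=qf$. Apply \eqref{eq:flux} to $\varphi=qU$ with $T+t_j$ in place of $T$, and let $j\to\infty$. Since $t_j\in G$ and $\int\rho\dd\mu<\infty$, dominated convergence gives
\[
\int_{[\kappa]}\int_\R R(s)\,k(s-\psi(y))\dd s\dd\nu(y)=\int\int_{T-\rho(y)}^T(RQ)(t+\psi(y))\dd t\dd\mu(y)
\]
for every $T$. Put $a\defeq1$ if $G=\R$. Periodising on the left, and averaging over $T\in[0,a]$ on the right, we obtain
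\[
\frac1a\int_0^aR(s)\int_{[\kappa]}k^G(s-\psi(y))\dd\nu(y)\dd s=\frac1a\int_0^aR(s)Q(s)\dd s\cdot\int\rho\dd\mu .
\]
As $R$ is arbitrary, $Q(s)=(\int\rho\dd\mu)^{-1}\int_{[\kappa]}k^G(s-\psi(y))\dd\nu(y)$, whatever the subsequence. Every real number lies in $G+[0,a]$, and the convergence in Step 1 is uniform for $t\in[0,a]$. Hence $U(x,t)-Q(t+\psi(x))\to0$, which is (ii).
\end{proof}

We turn to the geometry. From here on, $G$ and $\psi$ belong to $\xi$.

\begin{lem}\label{lem:tiling}
We have $\beta>0$. For $\kappa\ne\varnothing$, the set $\phi_\kappa O$ is, up to a $\lambda_d$-null set, the disjoint union of the sets $\phi_w\Gamma$ with $w$ beginning with $\kappa$. Up to a null set and a subset of $\Gamma$, the set $O$ is the disjoint union of all $\phi_w\Gamma$ with $w\ne\varnothing$.
\end{lem}

\begin{proof}
By (cGDS-1), $\phi_wO$ is the disjoint union of $\phi_w\Gamma$ and the sets $\phi_{we}O$. So the sets $\phi_w\Gamma$, $w\ne\varnothing$, are pairwise disjoint. Choose $v$ with $\lambda_d(\Gamma_v)>0$. Then $\sum_{\tau(w)=v}r_w^d\le C\lambda_d(O)<\infty$, whereas $\sum_{\tau(w)=v}r_w^D=\infty$ by \eqref{eq:level}. Thus $D<d$. What is left after $n$ steps of the decomposition has volume at most $C\sum_{w\in E^n}r_w^d\le Cr^{\beta n}$, which tends to $0$.
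\end{proof}

Since $\beta>0$ and $\Gamma$ is bounded, \ref{D} extends to all $\eps>0$.

\begin{lem}\label{lem:dist}
Let $w\ne\varnothing$ and $v=\tau(w)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lvert\phi_wy-\phi_wz\rvert=\ee^{\OO(\lvert y-z\rvert^\alpha)}\lvert\phi_w'(y)\rvert\,\lvert y-z\rvert$ for $y,z\in X_v$.
\item If $y\in O_v$ and $\delta\defeq\dist(y,F^v)$, then
\[
\dist(\phi_wy,F)=\dist(\phi_wy,F^{\iota(w)})=\ee^{\OO(\delta^\alpha)}\lvert\phi_w'(y)\rvert\,\delta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Each letter shrinks $\lvert y-z\rvert$ and $\delta$ by the factor $r$ at least, so the errors add up geometrically. It is therefore enough to treat an edge $w=e$.

Choose $s_0>0$ such that $B(y,s_0)\subset W_v$ for all $v$ and $y\in X_v$. For $s\le s_0$, use \eqref{eq:holder} and integrate along segments in the domain and in the image. This shows that $\phi_eB(y,s)$ lies between the balls about $\phi_ey$ with radii $\ee^{\pm Cs^\alpha}\lvert\phi_e'(y)\rvert s$. As $\phi_e$ is injective, (i) follows for $\lvert y-z\rvert<s_0$, and its lower bound follows in general. For the remaining upper bound, join $y$ to $z$ within the compact connected set $X_v$ by a bounded number of steps shorter than $s_0$.

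Now minimise over $z\in F^v$. By (i), only points with $\lvert y-z\rvert\le C\delta$ compete when $\delta>0$, so $\dist(\phi_ey,\phi_eF^v)=\ee^{\OO(\delta^\alpha)}\lvert\phi_e'(y)\rvert\delta$. For $\delta=0$ both sides vanish. By \eqref{eq:proj} and $\phi_eF^v\subset F^{\iota(e)}\subset F$, the distances from $\phi_ey$ to these three sets coincide.
\end{proof}

We also need Kneser's inequality for non-empty bounded sets $A\subset\R^d$:
\begin{equation}\label{eq:kneser}
\lambda_d(A_{c\eps})\le c^d\lambda_d(A_\eps)\qquad(c\ge1,\ \eps>0).
\end{equation}
For finite $A$, it follows by shrinking each Voronoi cell towards its centre by the factor $1/c$. The general case follows by passing to finite $1/n$-dense subsets of $A$.

The errors below are measured, for $m\ge0$, by
\[
b_m(s)\defeq\min\{\eta_m\ee^{\beta s},\ee^{-\gamma s}\},\qquad B_{w,m}(t)\defeq r_w^D\,b_m(t+\ln r_w).
\]
By dominated convergence $\eps_m\defeq\lVert b_m\rVert_*\to0$. A bounded shift of the argument changes $b_m$ by a bounded factor. So Thm.~\ref{thm:renewal}(i), applied to $k=b_m$ at one point $x$ for each vertex, gives the second of the estimates
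\begin{equation}\label{eq:errors}
\lVert B_{w,m}\rVert_*\le C\eps_mr_w^D,\qquad\sup_t\sum_{w\ne\varnothing}B_{w,m}(t)\le C\eps_m .
\end{equation}
The first is immediate.

\begin{lem}\label{lem:M}
Let $w\ne\varnothing$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M_w\le CB_{w,0}$ and $M_w^G\ge C^{-1}r_w^D\lambda_d(\Gamma_{\tau(w)})$.
\item $M_w$ is continuous, and $M_w(t+s)=M_w(t)+\OO(B_{w,m}(t))$ for $s=\OO(\eta_m)$.
\item If $w=\om u$ with $\om\in E^n$, $u\in E^m$, $m\ge1$, and if $S\defeq S_n\xi(\om x_u)$, then
\[
M_w(t)=\ee^{-DS}M_u(t-S)+\OO(B_{w,m}(t)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $L_w(\eps)\defeq\lambda_d(F_\eps\cap\phi_w\Gamma)$, so that $M_w(t)=\ee^{\beta t}L_w(\ee^{-t})$. The set $\phi_wX$ meets $F$, and by Lem.~\ref{lem:dist}(i) its diameter is at most $\Delta\defeq Cr_w$. Hence, for $\eps\ge\Delta$, we have $L_w(\eps)=\lambda_d(\phi_w\Gamma)\asymp r_w^d\lambda_d(\Gamma_{\tau(w)})$. This gives the lower bound in (i), and also $L_w\le Cr_w^d$. By Lem.~\ref{lem:dist}(ii), if $y\in\Gamma_{\tau(w)}$ and $\phi_wy\in F_\eps$, then $y\in F_{C\eps/r_w}$. So \ref{D} gives $L_w(\eps)\le Cr_w^d(\eps/r_w)^{\beta+\gamma}$, which completes (i).

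Next we claim that, for bounded $s\ge0$,
\begin{equation}\label{eq:lip}
0\le L_w(\ee^s\eps)-L_w(\eps)\le Cs\,r_w^d .
\end{equation}
The difference vanishes if $\eps\ge\Delta$. Otherwise let $A\defeq\overline F\cap(\phi_wX)_\Delta$. On $\phi_wX$ the distances to $F$ and to $A$ agree. By \eqref{eq:kneser}, the difference is at most $\lambda_d(A_{\ee^s\eps}\setminus A_\eps)\le(\ee^{ds}-1)\lambda_d(A_\Delta)$. Since $A$ has diameter at most $3\Delta$, the claim follows. In particular $M_w$ is continuous.

In (iii) we have $r_w\asymp\ee^{-S}r_u$. So, by (i), each of the terms compared in (ii) and (iii) is $\OO(r_w^D\ee^{-\gamma(t+\ln r_w)})$. It remains to bound their differences by
\[
C\eta_mr_w^D\ee^{\beta(t+\ln r_w)}=C\eta_mr_w^d\,\ee^{\beta t}.
\]
For (ii) this follows from \eqref{eq:lip} and $L_w\le Cr_w^d$. For (iii) let $z\in\phi_u\Gamma$. Then $\lvert z-\pi x_u\rvert$ and $\dist(z,F^{\iota(u)})=\dist(z,F)$ are $\OO(r^m)$. By \eqref{eq:bd} and Lem.~\ref{lem:dist}(ii),
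\[
\lvert\phi_\om'(z)\rvert=\ee^{-S+\OO(\eta_m)},\qquad\dist(\phi_\om z,F)=\ee^{-S+\OO(\eta_m)}\dist(z,F).
\]
Changing variables, we find that $L_w(\eps)$ lies between the two numbers $\ee^{-dS\pm C\eta_m}L_u(\ee^{S\pm C\eta_m}\eps)$. Thus \eqref{eq:lip} for $u$ yields $L_w(\eps)=\ee^{-dS}L_u(\ee^S\eps)+\OO(\eta_mr_w^d)$. Now put $\eps=\ee^{-t}$ and multiply by $\ee^{\beta t}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
The inequality $D<d$ is part of Lem.~\ref{lem:tiling}. For $m\ge1$ set
\[
I_u(s)\defeq\frac{M_u^G(s+\psi(x_u))}{\int\xi\dd\mu},\qquad
H_m\defeq\sum_{u\in E^m}I_u,\qquad\widetilde H_m\defeq\sum_{u\in E^m}h(x_u)I_u .
\]
By Lem.~\ref{lem:M} and \eqref{eq:level}, we have $\lVert M_u\rVert_*\le Cr_u^D$ and $I_u\le Cr_u^D$, and the functions $H_m$ are continuous, $G$-periodic and $\asymp1$. In both cases of the theorem $H=\Lim_mH_m$, and we first show that this limit exists.

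\emph{Step 1: The function $H$.} If $x,x'$ share $m$ letters, then
\[
\psi(x)-\psi(x')\in G+\OO(\eta_m).
\]
Indeed, choose words $\om$ such that $\om x$ and $\om x'$ converge to one and the same periodic point. Then $\psi(\om x)-\psi(\om x')\to0$, and the assertion follows from \eqref{eq:cohom} and \eqref{eq:bdS}.

Let $w=\om u$ and $S$ be as in Lem.~\ref{lem:M}(iii). Since $x_w$ and $\om x_u$ share $m$ letters, \eqref{eq:cohom} shows that $\psi(x_w)\in\psi(x_u)+S+G+\OO(\eta_m)$. Periodising Lem.~\ref{lem:M}(ii) and (iii), and using \eqref{eq:errors}, we get $I_w=\ee^{-DS}I_u+\OO(\eps_mr_w^D)$. Summation over $w\in E^{n+m}$ gives
\[
H_{n+m}=\sum_{u\in E^m}\LL^n\one(x_u)\,I_u+\OO(\eps_m),
\]
uniformly in $n$ and $s$. By Cor.~\ref{cor:PF} and dominated convergence in $u$,
\[
\limsup_{n\to\infty}\Bigl\lVert\frac1p\sum_{j=0}^{p-1}H_{n+j}-\widetilde H_m\Bigr\rVert_\infty\le C\eps_m .
\]
As $m$ is arbitrary, these averages form a uniform Cauchy sequence. Their limit $H$ is continuous, $G$-periodic and $\asymp1$, and
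\begin{equation}\label{eq:H}
\lVert H-\widetilde H_m\rVert_\infty\le C\eps_m .
\end{equation}

\emph{Step 2: The sets $\phi_\kappa O$.} Fix $\kappa\in E^*$, and let $m\ge1$ be at least the length of $\kappa$. Decompose $\phi_\kappa O$ by Lem.~\ref{lem:tiling}. Words of length less than $m$ contribute $o(1)$ to $\ee^{\beta t}\lambda_d(F_{\ee^{-t}}\cap\phi_\kappa O)$, by Lem.~\ref{lem:M}(i), \eqref{eq:level} and dominated convergence. By \ref{D}, so does any subset of $\Gamma$. Every other word has the form $\om u$ with $u\in E^m$, and it begins with $\kappa$ exactly when $\om x_u\in[\kappa]$. Let $N_u$ be the function of Thm.~\ref{thm:renewal} for $\rho=\xi$ and $k=M_u$. Lem.~\ref{lem:M}(iii) and \eqref{eq:errors} give
\[
\ee^{\beta t}\lambda_d(F_{\ee^{-t}}\cap\phi_\kappa O)=\sum_{u\in E^m}N_u(x_u,t)+\OO(\eps_m)+o(1).
\]
As $N_u\le Cr_u^D$, we may apply Thm.~\ref{thm:renewal}(ii) term by term. The sum over $u$ equals $\int_{[\kappa]}\widetilde H_m(t-\psi(y))\dd\nu(y)+o(1)$. Using \eqref{eq:H} and letting $m\to\infty$, we conclude that
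\begin{equation}\label{eq:cyl}
\ee^{\beta t}\lambda_d(F_{\ee^{-t}}\cap\phi_\kappa O)=\int_{[\kappa]}H(t-\psi(y))\dd\nu(y)+o(1).
\end{equation}

\emph{Step 3: Borel sets.} Let $\nu(\pi^{-1}\partial B)=0$, and put
\[
\Lambda_t(B)\defeq\ee^{\beta t}\lambda_d(F_{\ee^{-t}}\cap O\cap B)-\int_{\pi^{-1}B}H(t-\psi(y))\dd\nu(y).
\]
Every $y\in\pi^{-1}(\operatorname{int}B)$ satisfies $\phi_{y_1\cdots y_n}X\subset B$ for large $n$. Given $\delta>0$, there are thus finitely many words $\kappa$ of a common length, with $\phi_\kappa X\subset B$, whose cylinders have total measure at least $\nu(\pi^{-1}B)-\delta$. The corresponding sets $\phi_\kappa O$ are disjoint subsets of $O\cap B$. So \eqref{eq:cyl} gives $\liminf_t\Lambda_t(B)\ge-\delta\lVert H\rVert_\infty$, and hence $\liminf_t\Lambda_t(B)\ge0$. The same holds for $\R^d\setminus B$. Finally, $\Lambda_t(B)+\Lambda_t(\R^d\setminus B)\to0$ by \eqref{eq:cyl} with $\kappa=\varnothing$. Therefore $\Lambda_t(B)\to0$. This is (i) if $G=\R$ and (ii) if $G=a\Z$.
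\end{proof}

\end{document}
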